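# A short proof of the Hopf ring presentation of the mod 2 cohomology of symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giusti, Salvatore and Sinha presented the mod 2 cohomology of the symmetric groups as a Hopf ring, and Giusti and Sinha gave Fox–Neuwirth cocycles for the generators. The known proof starts from Nakaoka's calculation of the homology and uses Dyer–Lashof operations. We prove the whole statement, cocycles included, without either. The proof is an induction on the dimension of Euclidean space, and it also gives the cohomology of the finite-dimensional configuration spaces.

## 1. Introduction

Coefficients are in $\mathbb F_2$. Put $A=\bigoplus_{n\ge0}H^*(BS_n)$. We call $n$ the *weight* and write $1_n$ for the unit of $H^*(BS_n)$. There are three operations on $A$:

- the cup product $\cdot$, which is zero between different weights;
- the coproduct $\Delta$, given by restriction to the subgroups $S_p\times S_q\subset S_{p+q}$;
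- the product $\odot$, given by transfer from these subgroups, with unit $1_0$.

They make $A$ a commutative Hopf ring [ST]. This means that $(\odot,\Delta)$ is a bicommutative Hopf algebra, that $\Delta$ preserves the commutative product $\cdot$, and that the distributive law holds:
$$x\cdot(y\odot z)=\sum (x'\cdot y)\odot(x''\cdot z),\qquad \text{where }\Delta x=\sum x'\otimes x''.$$

Let $U_n^m$ be the manifold of $n$-element subsets of $\mathbb R^m$, so that $U_n^\infty=BS_n$. List the points of a configuration lexicographically. The *Fox–Neuwirth cell* $\langle a_1,\dots,a_{n-1}\rangle$ consists of the configurations whose $i$th and $(i+1)$st points agree in their first $a_i$ coordinates and differ in the next. Graded by codimension $\sum a_i$, these cells form a cochain complex for $BS_n$, as we prove in §3.

For $\ell,n\ge0$, let $g_{\ell,n}$ be the cell of weight $n2^\ell$ made of $n$ blocks of $2^\ell-1$ ones, separated by zeros. For example, $g_{2,2}=\langle1,1,1,0,1,1,1\rangle$.

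**Theorem A** ([GS, Theorem 4.10], elaborating [GSS, Theorem 1.2]). *The $g_{\ell,n}$ are cocycles. Their classes $\gamma_{\ell,n}\in H^{n(2^\ell-1)}(BS_{n2^\ell})$, which include $\gamma_{0,n}=1_n$ and $\gamma_{\ell,0}=1_0$, generate $A$ as a Hopf ring. The antipode is the identity, and:*

- **(R1)** $\Delta\gamma_{\ell,n}=\sum_{i+j=n}\gamma_{\ell,i}\otimes\gamma_{\ell,j}$.
- **(R2)** $\gamma_{\ell,a}\odot\gamma_{\ell,b}=\binom{a+b}{a}\gamma_{\ell,a+b}$.
- **(R3)** *Cup products of generators of different weights vanish, and $1_n$ is the cup unit in weight $n$.*

*All relations among the generators follow from these and the Hopf ring axioms. In particular, the generators with $\ell\ge1$ of a given positive weight are algebraically independent under cup product.*

For a finite multiset $L$ of positive integers and a multiple $N$ of $2^{\max L}$, define the cup monomial
$$\gamma_L(N)=\prod_{j\in L}\gamma_{j,\,N/2^j}\in H^*(BS_N).$$
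Here $\max\emptyset=0$ and $\gamma_\emptyset(N)=1_N$. The *columns* are the classes $\gamma_L(2^k)$, indexed by the pairs $(L,k)$ with $k\ge\max L$. We deduce Theorem A from the following statement.

**Theorem B.** *For $1\le m\le\infty$, the algebra $A^m=\bigoplus_nH^*(U^m_n)$, with product $\odot$, is the exterior algebra on the restrictions of the columns $\gamma_L(2^k)$ with $|L|<m$.*

### Previous work

The proof of the presentation in [GSS] starts from Nakaoka's calculation of the homology of all symmetric groups [N], expressed through Dyer–Lashof operations and their Adem relations [CLM]. It finds the primitives of the coproduct dual to $\odot$, and then identifies the $\odot$-indecomposables by duality. The extensions to odd primes [G] and to extended powers [GuSS] also take the homology as known.

The cells go back to Fox and Neuwirth [FN]. Fuks [Fu] used them to compute mod 2 cohomology for $m=2$, and Vassiliev [V] found an additive basis of cocycles for all $m$. As reported in [GS, §3], Vassiliev also relied on the known homology, and he did not use the cocycles to determine products. Giusti and Sinha give a calculation independent of homology only for $S_4$, by case analysis.

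### What is new

The new contribution is the proof. Two of its ingredients are known, and we prove them in the form we need.

- The cell complex is an iterated bar construction. See [ETW] for $m=2$ and [Fr] for the general operadic counterpart.
- The homology of such a construction can be computed by iterating divided powers. This is the method of Eilenberg–Mac Lane and Cartan [EM, C].

The new step is Lemma 3. It shows that a column in dimension $m$ equals a divided power of a column in dimension $m-1$, up to shorter bar words. Cartan's induction can therefore be run on the cup monomials themselves, which proves generation and independence together.

We use only basic properties of Borel–Moore homology, Poincaré duality, and the Künneth theorems. We use no prior calculation for symmetric groups, no homology operations, no detection theorem, no invariant theory and no structure theorem for Hopf algebras.

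## 2. The bar construction

Let $(R,\odot,\partial)$ be a commutative differential graded $\mathbb F_2$-algebra with an additional grading by weight. Assume that it is finite-dimensional in each weight and equals $\mathbb F_2$ in weight $0$. Write $\bar R$ for the part of positive weight. All elements below are homogeneous.

The bar construction $BR=\bigoplus_{a\ge0}\bar R^{\otimes a}$ is spanned by words $[c_1|\cdots|c_a]$, of *length* $a$ and degree $a+\sum\deg c_i$. Its differential is
$$\partial[c_1|\cdots|c_a]=\sum_{i=1}^a[c_1|\cdots|\partial c_i|\cdots|c_a]+\sum_{i=1}^{a-1}[c_1|\cdots|c_i\odot c_{i+1}|\cdots|c_a].\tag{1}$$
With the shuffle product, also written $\odot$, it is again an algebra of the same kind. We need three elementary facts.

**(F1)** In $BR$, every element of positive weight has square zero. Indeed, squaring is additive, and the shuffles of a nonempty word with itself cancel in pairs.

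**(F2)** Let $z\in\bar R$ be a cycle with $z\odot z=0$. Then the word $z^{[a]}=[z|\cdots|z]$ of length $a$ is a cycle, and $z^{[a]}\odot z^{[b]}=\binom{a+b}a z^{[a+b]}$.

**(F3)** Suppose that $f_0$ is the unit and $f_a\odot f_b=\binom{a+b}af_{a+b}$ for all $a,b\geq 0$. Then $f_{2^r}\odot f_{2^r}=0$, and $f_a$ is the product of the $f_{2^r}$ over the powers $2^r$ in the binary expansion of $a$. This holds because $\binom{a+b}a$ is odd exactly when the binary expansions of $a$ and $b$ are disjoint.

**Lemma 1.** *Suppose that $H(R)$ is exterior on the classes of cycles $z_i\in\bar R$ with $z_i\odot z_i=0$. Then $H(BR)$ is exterior on the classes of any family of cycles of the form*
$$u_{i,r}=z_i^{[2^r]}+(\text{words of length}<2^r),\qquad r\ge0.$$

*Proof.* Let $E$ be the exterior algebra on the $z_i$, with zero differential. The algebra map $E\to R$ is a quasi-isomorphism. Let $B_{\le a}$ denote the subcomplex of words of length at most $a$. The successive quotients are $\bar E^{\otimes a}$ and $\bar R^{\otimes a}$. By the Künneth theorem and the five lemma, $B_{\le a}E\to B_{\le a}R$ is a quasi-isomorphism for every $a$. So is $BE\to BR$, since length is bounded by weight.

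For one generator, $B(\mathbb F_2[z]/z^2)$ has basis $\{z^{[a]}\}$ and zero differential. The Künneth theorem for $\operatorname{Tor}$ says that, for commutative augmented algebras $E'$ and $E''$, the shuffle map $BE'\otimes BE''\to B(E'\otimes E'')$ is a quasi-isomorphism [EM]. Only finitely many $z_i$ matter in each weight. Hence the products $\bigodot_i z_i^{[a_i]}$ form a basis of $H(BE)\cong H(BR)$. By (F2) and (F3), this algebra is exterior on the $z_i^{[2^r]}$.

The differential of $BE$ lowers length by exactly one, so $H(BE)$ is graded by length. By the first paragraph, a cycle of $BR$ made of words of length $<2^r$ is therefore homologous to a polynomial in the $z_j^{[2^s]}$ with $s<r$. By induction on $r$, the $u_{i,r}$ generate $H(BR)$. They have square zero by (F1), so the exterior algebra on them surjects onto $H(BR)$. The two algebras have the same finite dimension in each weight. ∎

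## 3. The Fox–Neuwirth complex

We use mod 2 semialgebraic chains with closed supports [MP, Appendix], which compute Borel–Moore homology $\bar H_*$. A $d$-chain is a semialgebraic set of dimension at most $d$, taken modulo sets of smaller dimension. The boundary commutes with restriction to open sets and with proper pushforward, and it obeys the Leibniz rule for products.

On a manifold we identify $\bar H_*$ with cohomology by Poincaré duality. Then open restriction is pullback, pushforward along a finite covering is transfer, and cap product is cup product.

### Cells

The space $U^0=\coprod_nU_n^0$ has two cells: the empty configuration and the one-point configuration $\bullet$. For $m\ge1$, the cells of $U^m=\coprod_nU_n^m$ are the words in the cells $c_i$ of $U^{m-1}$ of positive weight:
$$[c_1|\cdots|c_a]=\Big\{\,\bigcup_i\{t_i\}\times X_i\ :\ t_1<\dots<t_a,\ X_i\in c_i\Big\}\cong\mathbb R^a\times c_1\times\dots\times c_a .$$
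These are the cells of §1. To obtain the sequence of a word, add $1$ to all entries in the sequences of its letters, and join the results with zeros.

The cell containing a configuration $X$ has dimension $\sum_{j=1}^m|\mathrm{pr}_jX|$, where $\mathrm{pr}_j$ is the projection to the first $j$ coordinates. Moving $X$ slightly can only break coincidences among the projected points, and if none is broken then $X$ stays in its cell. So the frontier of a cell lies in the union of the cells of smaller dimension.

It follows that the cells span a complex $C^m$ computing $\bar H_*(U^m)=A^m$. Likewise, the cells in any closed union of cells compute the Borel–Moore homology of that union.

Let $D\subset U^m_p\times U^m_q$ be the open set of disjoint pairs. Taking unions gives a finite covering $u:D\to U^m_{p+q}$. For chains $x$ and $y$, put
$$x\odot y=u_*\big((x\times y)|_D\big).$$
This product is commutative and associative, and it obeys the Leibniz rule. It induces the transfer product on $A^m$. The covering $u$ is pulled back from $B(S_p\times S_q)\to BS_{p+q}$, so the restriction $A\to A^m$ preserves $\odot$. Clearly $C^0=\mathbb F_2[\bullet]/(\bullet\odot\bullet)$.

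**Lemma 2.** *For $m\ge1$, we have $C^m=B(C^{m-1})$ as differential graded algebras.*

*Proof.* In a product of two cells, the pairs of configurations that share a first coordinate form a subset of smaller dimension. The rest splits into pieces according to how the first coordinates interleave. The map $u$ sends each piece homeomorphically onto the corresponding shuffled word. So $\odot$ is the shuffle product.

For the differential, let $c_i$ have weight $n_i$, and put $n=\sum n_i$ and $T=\{t_1\le\dots\le t_a\}$. Let $W\subset T\times\prod_i U_{n_i}^{m-1}$ be the open set on which the sets $\{t_i\}\times X_i$ are pairwise disjoint. The union map $\varphi:W\to U_n^m$ is proper. Indeed, $W$ is a closed subset of the finite covering of $U_n^m$ that records an ordered decomposition into parts of sizes $n_1,\dots,n_a$. As chains,
$$[c_1|\cdots|c_a]=\varphi_*\big((T\times c_1\times\dots\times c_a)|_W\big).$$
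Now apply the Leibniz rule. The terms $\partial c_i$ give the first sum in (1). The boundary of $T$ is the sum of the faces $t_i=t_{i+1}$. On such a face, restricting to $W$ and applying $\varphi_*$ forms $c_i\odot c_{i+1}$, by the definition of $\odot$. This gives the second sum. ∎

### Passage to $BS_n$

Let $O\subset U_n^{m+1}$ be the open set of configurations that project injectively to $\mathbb R^m$. It is a vector bundle over $U_n^m$, whose zero section is the standard inclusion. A cell $\langle a_1,\dots,a_{n-1}\rangle$ misses $O$ if some $a_i=m$. Otherwise it is the preimage of the cell of $U_n^m$ with the same name.

So restriction $A^{m+1}\to A^m$ is induced by the chain map that deletes the cells with an entry $m$ and keeps the others. This map is bijective in codimensions less than $m$. Hence the limit, which is the Fox–Neuwirth cochain complex, computes $A$, and $A\to A^m$ is an isomorphism in degrees less than $m-1$.

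### The coproduct and the relations

Identify $\mathbb R^m$ with each of the half-spaces $t<0$ and $t>0$ by an increasing semialgebraic change of the first coordinate $t$. Union then gives an open embedding $U_p^m\times U_q^m\to U^m_{p+q}$, which models $BS_p\times BS_q\to BS_{p+q}$. Restricting a cell along these embeddings shows that $\Delta$ is deconcatenation:
$$\Delta[c_1|\cdots|c_a]=\sum_{i=0}^a[c_1|\cdots|c_i]\otimes[c_{i+1}|\cdots|c_a].\tag{2}$$

The Hopf ring axioms can now be read off. Shuffle and deconcatenation form a bialgebra, restriction preserves cup products, and distributivity is the projection formula for the transfer. On $A$ the coproduct is cocommutative, since swapping the factors of $S_p\times S_q$ is conjugation in $S_{p+q}$.

If $x\in A$ has positive weight, then the symmetric tensor $\Delta x$ is a sum of terms $v\otimes w+w\otimes v$ and of terms $v\otimes v$ with $v$ of positive weight. The product $\odot$ kills both kinds, by commutativity and (F1). So the identity is the antipode.

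For $m\ge2$, let $e_w=\langle0,\dots,0\rangle$ be the open dense cell of $U_w^{m-1}$. As a chain, it is the fundamental cycle. In $C^m$ we have
$$g_{\ell,n}=(e_{2^\ell})^{[n]}.$$
By (F1), (F2) and (2), this is a cycle and satisfies (R1) and (R2). Relation (R3) holds by definition.

By (R1), (R3) and the multiplicativity of $\Delta$, the iterated coproduct has components
$$\Delta_{N_1,\dots,N_a}\,\gamma_L(N_1+\dots+N_a)=\gamma_L(N_1)\otimes\dots\otimes\gamma_L(N_a)\tag{3}$$
whenever $2^{\max L}$ divides every $N_i$.

## 4. Cup products and the induction

**Lemma 3.** *Let $m\ge2$, $a\ge1$ and $w=2^\ell$. Suppose that $\alpha\in H^*(BS_{aw})$ restricts to $y^{\otimes a}$ on $(BS_w)^a$. Let $z\in C^{m-1}$ be a cycle representing the restriction of $y$ to $U_w^{m-1}$. Then the restriction of $\alpha\cdot\gamma_{\ell,a}$ to $U^m_{aw}$ is represented by a cycle*
$$z^{[a]}+(\text{words of length}<a).$$

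*Proof.* Let $F_b\subset U^m_{aw}$ be the closed set of configurations with at most $b$ distinct first coordinates. It is the union of the words of length at most $b$. We have a topological disjoint union
$$F_a\setminus F_{a-1}=\coprod_{\substack{n_1+\dots+n_a=aw\\ n_i\geq 1}}\{t_1<\dots<t_a\}\times U^{m-1}_{n_1}\times\dots\times U^{m-1}_{n_a}.$$
Let $Z$ be the piece with all $n_i=w$. It is a manifold. The tautological $aw$-sheeted covering of $Z$ is the disjoint union of the $w$-sheeted coverings pulled back from the $a$ factors. Hence $\alpha|_Z=y\times\dots\times y$.

The cycles $e_w^{[a]}$ and $z^{[a]}$ are supported in $F_a$, and their restrictions to $F_a\setminus F_{a-1}$ are supported in $Z$. There, the first is the fundamental cycle and the second is Poincaré dual to $y\times\dots\times y$. Thus the class
$$(\alpha|_{F_a})\cap e_w^{[a]}-z^{[a]}\in\bar H_*(F_a)$$
restricts to zero on $F_a\setminus F_{a-1}$. By the exact sequence
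$$\bar H_*(F_{a-1})\to\bar H_*(F_a)\to\bar H_*(F_a\setminus F_{a-1}),$$
it is represented by a cycle made of words of length less than $a$. Finally, push forward to $U^m_{aw}$. By the projection formula, $(\alpha|_{F_a})\cap e_w^{[a]}$ becomes $\alpha\cdot\gamma_{\ell,a}$. ∎

For a multiset $L$ with $\ell=\max L$, let $L'$ be $L$ with one copy of $\ell$ removed, and put $\emptyset'=\emptyset$. Then
$$\gamma_L(a2^\ell)=\gamma_{L'}(a2^\ell)\cdot\gamma_{\ell,a}.\tag{4}$$

**Proof of Theorem B.** By Lemmas 1 and 2, $A^1=H(BC^0)$ is exterior on the classes $\bullet^{[2^k]}=1_{2^k}$. This is the case $m=1$.

Let $m\ge2$ be finite, and assume the theorem for $m-1$. The map $L\mapsto(L',\max L)$ is a bijection from the multisets with $|L|<m$ to the pairs $(K,k)$ with $|K|<m-1$ and $k\ge\max K$. So $A^{m-1}$ is exterior on the classes
$$y_L=\gamma_{L'}(2^{\ell}),\qquad |L|<m,\quad \ell=\max L.$$
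Choose cycles $z_L\in C^{m-1}$ representing them. These have square zero by (F1).

By (3), the class $\alpha=\gamma_{L'}(2^{\ell+r})$ restricts to $y_L^{\otimes 2^r}$. So (4) and Lemma 3 show that the column $\gamma_L(2^{\ell+r})$ is represented in $C^m=B(C^{m-1})$ by
$$z_L^{[2^r]}+(\text{words of length}<2^r).$$
By Lemma 1, $A^m$ is exterior on these classes, for $|L|<m$ and $r\ge0$. They are exactly the columns in the statement.

The case $m=\infty$ follows degree by degree, because $A\to A^m$ is an isomorphism in degrees less than $m-1$ and $\deg\gamma_L(2^k)\ge|L|$. ∎

## 5. Proof of Theorem A

The cocycle condition, the antipode and (R1)–(R3) were checked in §3. By Theorem B, the $\odot$-products of distinct columns form a basis of $A$, so the $\gamma_{\ell,n}$ generate.

To prove that there are no further relations, it suffices to rewrite every expression in the generators in this basis, using only (R1)–(R3) and the axioms.

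Distributivity and (R1) turn any expression into a sum of $\odot$-products of cup monomials. By (R3), each cup monomial is zero or has the form $\gamma_L(N)$.

Fix $L$, and put $\ell=\max L$ and $f_a=\gamma_L(a2^\ell)$. Take the cup product of (R2) with $\gamma_{L'}((a+b)2^\ell)$, and expand the left side by distributivity. By (R3), only the coproduct component of weights $(a2^\ell,b2^\ell)$ contributes. So (3) and (4) give
$$f_a\odot f_b=\binom{a+b}{a}f_{a+b}.$$
By (F3), each $f_a$ is a $\odot$-product of columns, and each column has $\odot$-square zero. This completes the rewriting.

Distinct cup monomials $\gamma_L(N)$ of a given weight $N>0$ become distinct basis elements. They are therefore linearly independent, which is the last assertion of the theorem. ∎

Grouping together the columns with the same $L$ writes the basis as the products $\bigodot_L\gamma_L(N_L)$ over finitely many distinct $L$. This is the skyline basis of [GSS] and [GS, §5].

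## 6. Complements

Nothing in this section is used above.

**Block symmetry and Nakaoka's calculation.** Lemma 1 can also be iterated with cells as generators. Put $Y^0=\{\bullet\}$ and $Y^m=\{x^{[2^r]}:x\in Y^{m-1},\ r\ge0\}$. Then $A^m$ has the basis
$$b_{\mathbf a}=\bigodot_{x\in Y^{m-1}}x^{[a_x]},$$
indexed by finitely supported families $\mathbf a=(a_x)$ of nonnegative integers. The cycle $b_{\mathbf a}$ is the sum of all distinct words that contain each letter $x$ exactly $a_x$ times.

These are Vassiliev's block-symmetric cocycles. This gives the direct proof of block symmetry asked for in [GS, §3.1], and weight $4$ gives [GS, Theorem 3.1].

By (2), $\Delta b_{\mathbf a}=\sum_{\mathbf a'+\mathbf a''=\mathbf a}b_{\mathbf a'}\otimes b_{\mathbf a''}$. So the dual algebra $\bigoplus_nH_*(U_n^m)$ is polynomial, with generators indexed by $Y^{m-1}$. Letting $m\to\infty$ recovers Nakaoka's result that $\bigoplus_nH_*(BS_n)$ is polynomial.

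**Integer coefficients.** The proof of Lemma 2 also works with oriented chains, for labelled or unlabelled points. Orient $[c_1|\cdots|c_a]$ as an open subset of $(\mathbb R\times c_1)\times\dots\times(\mathbb R\times c_a)$, and put $\epsilon_i=\sum_{j\le i}(1+\dim c_j)$.

Each shuffle then carries the Koszul sign for permuting the factors $\mathbb R\times c_j$. The half-plane $t_i\le t_{i+1}$ has the positively oriented diagonal as its boundary, and moving $t_{i+1}$ past $c_i$ costs $(-1)^{\dim c_i}$. So the Leibniz rule gives
$$\partial[c_1|\cdots|c_a]=-\sum_i(-1)^{\epsilon_{i-1}}[\cdots|\partial c_i|\cdots]-\sum_i(-1)^{\epsilon_i}[\cdots|c_i\odot c_{i+1}|\cdots].$$

For even $m$, the configuration spaces are oriented, so this complex computes their integral cohomology. Passing from $m$ to $m+2$ attaches a factor $\mathbb R^2$ to each point, which changes no sign. In the limit we obtain integral Fox–Neuwirth models for $ES_n$ and $BS_n$, as in [GS, Theorem 2.9], with the signs of the iterated bar construction.

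**Why Lemma 3 is needed.** In the arXiv version of [GS, §4.1], the cup product is modelled by adding the sequences $\langle a_i\rangle$ entrywise. That product does not satisfy the Leibniz rule. It makes $\langle2,0\rangle$ the square of $\langle1,0\rangle$, so $\langle2,0\rangle$ would be a cocycle, whereas (1) gives $\partial\langle2,0\rangle=\langle2,1\rangle+\langle1,2\rangle$. Lemma 3 avoids the need for any cochain formula for the cup product.
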